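\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Weighted $2$-APASP Below $\tO(n^{\omega})$ Runtime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saggi and Sapir [arXiv'26] proved that, in an undirected graph with integer weights at most $W$, all distances can be approximated within a factor of exactly $2$ with a runtime exponent below $\omega$, provided that $\omega>2$. Under current matrix multiplication bounds, their randomized algorithm takes $\tO(n^{2.17157288}\log^2W)$ time.

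We give a short, self-contained proof of their theorem. Its only subroutines are Dijkstra's algorithm, a greedy hitting set and Boolean matrix multiplication. Before rounding a $(\min,+)$-product, we shift each entry according to the pivot distances of its own row and column. This removes the buckets of the original proof, their block-by-block runtime analysis and the choice of a scale for each pair. The same products also replace its hopset-based subroutine.

The resulting algorithm is deterministic and takes $\tO(n^{2+a}+n^{\omega(1,1-a,1)+o(1)}\log W)$ time for any $a\in[0,1]$, which is currently $\tO(n^{2.14644661}\log W)$. This matches the $(2+\eps)$-approximation of Dory, Forster, Kirkpatrick, Nazari, Vassilevska Williams and de Vos [SODA'24], and so answers a question of Saggi and Sapir.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph on $n$ vertices with weights in $\{0,1,\dots,W\}$, where $W\ge2$, and let $\delta$ be its distance function. The All-Pairs Approximate Shortest Paths problem with stretch $\alpha$ (\emph{$\alpha$-APASP}) asks for a table $d$ with
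\[
\delta(u,v)\le d[u,v]\le\alpha\cdot\delta(u,v)\qquad\text{for all }u,v\in V.
\]

Stretch $2$ is a threshold. Dor, Halperin and Zwick~\cite{DHZ} reduced Boolean matrix multiplication to $\alpha$-APASP for every fixed $\alpha<2$. At $\alpha=2$, Baswana and Kavitha~\cite{BK} achieve $\tO(n^{2.5})$ time on dense graphs, and Zwick~\cite{Zwick} achieves $\tO(n^{\omega+o(1)}\log W)$, where $\omega$ is the exponent of square matrix multiplication.

Saggi and Sapir~\cite[Section~5]{SS} were the first to go below $\omega$ at stretch $2$. Let $\omega(a,b,c)$ be the exponent of an $n^a\times n^b$ by $n^b\times n^c$ product. Their main theorem states that, for every $a\in[0,1]$, a $2$-APASP can be computed, with high probability, in time
\begin{equation}\label{eq:SS}
\tO\bigl(n^{2+a}+n^{a+\omega(1-a,1,1-a)+o(1)}\log^2W\bigr).
\end{equation}
For a suitable $a$ the exponent is at most $\omega-\frac{(\omega-2)^2}{\omega-1}+o(1)$. We reprove this theorem by a shorter argument, which also settles a problem that they left open.

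\begin{question}[{\cite[Question~3]{SS}}]\label{q}
Can the exponent $a+\omega(1-a,1,1-a)$ in \eqref{eq:SS} be lowered to $\omega(1,1-a,1)$, the exponent known for stretch $2+\eps$?
\end{question}

\subsection{Our Results}

\begin{theorem}\label{thm:main}
For every $a\in[0,1]$, a deterministic algorithm computes a $2$-APASP of an undirected graph with weights in $\{0,1,\dots,W\}$ in time
\[
\tO\bigl(n^{2+a}+n^{\omega(1,1-a,1)+o(1)}\log W\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The runtime in Theorem~\ref{thm:main} is at most \eqref{eq:SS}, for every $a\in[0,1]$. For suitable choices of $a$, it is at most $\tO\bigl(n^{\omega-\frac{(\omega-2)^2}{\omega-1}+o(1)}\log W\bigr)$ and at most $\tO(n^{2.14644661}\log W)$.
\end{corollary}

Table~\ref{tab} compares these bounds with the earlier ones. The paper~\cite{SS} also contains a slower algorithm for real weights, based on $(\min,\max)$-products, which we do not revisit.

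\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Algorithm}&\textbf{Stretch}&\textbf{Runtime}&\textbf{Deterministic}\\\hline\hline
Dory et al.~\cite{Dory}&$2+\eps$&$\tO(n^{2.14644661}\log W)$&no\\\hline
Saggi and Sapir~\cite{SS}&$2$&$\tO(n^{2.17157288}\log^2W)$&no\\\hline
Theorem~\ref{thm:main}&$2$&$\tO(n^{2.14644661}\log W)$&yes\\\hline
\end{tabular}
\caption{Runtimes for fixed $\eps>0$, under the rectangular bounds of~\cite{Uzn,ABZ}.}\label{tab}
\end{table}

\subsection{Related Results}

The closest work is that of Saggi and Sapir~\cite{SS}, whose proof is the only previous one that we know. Three ideas below are theirs: classifying a shortest path by whether it has at most one, exactly two, or at least three edges outside a sparse subgraph; the $\frac53$ detour in the last case; and subtracting offsets before an approximate product in the middle case. Their slower algorithm also routes through the pivot of an inner vertex of the path, as we do. What is new is the choice of offsets, together with the analysis that it allows.

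Dory, Forster, Kirkpatrick, Nazari, Vassilevska Williams and de Vos~\cite{Dory} obtain the runtime of Theorem~\ref{thm:main} for stretch $2+\eps$. Both~\cite{Dory} and~\cite{SS} call the multi-source algorithm of Elkin and Neiman~\cite{EN}, which builds a hopset and then iterates rectangular products. We borrow the iteration, but need no hopset.

The sparse subgraph, the hitting set and the repeated runs of Dijkstra's algorithm come from Aingworth, Chekuri, Indyk and Motwani~\cite{ACIM}, Dor, Halperin and Zwick~\cite{DHZ}, and Cohen and Zwick~\cite{CZ}. Lemma~\ref{lem:round} is Zwick's scaling~\cite{Zwick}, stated for entries of either sign. Our offsets cancel in the manner of Johnson's potentials~\cite{Johnson}, and choosing the lightest of three residue classes is the shifting argument familiar from Baker~\cite{Baker}.

\subsection{Organization}

Section~\ref{sec:toolkit} sets up the tools and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:open} lists what remains open.

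\section{Toolkit}\label{sec:toolkit}

\subsection{Basic Graph Notions}

We assume that $G$ is simple and connected, with $n\ge2$; otherwise we keep the lightest of any parallel edges and treat each component separately. All distances are then less than $nW$. The weight of a walk $Q$ is $w(Q)$. Operations on $O(\log(nW))$-bit integers take unit time, and $\tO$ hides factors polylogarithmic in $n$.

\subsection{Light Edges and Pivots}\label{sec:pivots}

Let $k=\lceil n^a\rceil$. Each vertex marks its $k$ lightest incident edges, or all of them if it has fewer. An edge is \emph{light} if some endpoint marks it, and \emph{heavy} otherwise.

We choose a nonempty set $S\subseteq V$ such that every vertex of degree at least $k$ has marked an edge leading to $S$. That is, $S$ must meet at most $n$ given sets of size $k$. Some vertex always lies in a $k/n$ fraction or more of the sets not yet met. Hence the greedy choice gives $|S|=O(n^{1-a}\log n)$, at a cost of $O(nk)$ per vertex chosen.

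Let $r(x)=\delta(x,S)$, and let the \emph{pivot} $p(x)$ be a nearest vertex of $S$, with $p(x)=x$ for $x\in S$. One run of Dijkstra's algorithm from $S$ finds all of these. For each $x\notin S$ we add a \emph{pivot edge} $(x,p(x))$ of weight $r(x)$, which changes no distance. Pivot edges count as light, and walks may use them. Let $H$ be the graph of all light edges. It has at most $n(k+1)$ edges, and the whole construction takes $\tO(n^2)$ time.

\begin{observation}\label{obs:heavy}
If a walk $Q$ starts or ends at $x$ and contains a heavy edge, then $r(x)\le w(Q)$.
\end{observation}

\begin{proof}
Follow $Q$ from $x$ until it traverses a heavy edge $(z,z')$. Since $z$ did not mark this edge, it marked $k$ edges of weight at most $w(z,z')$, and one of them leads to $S$. Thus $r(x)\le\delta(x,z)+w(z,z')\le w(Q)$.
\end{proof}

\subsection{Matrix Multiplications}

A Boolean product of dimensions $n^a\times n^b$ by $n^b\times n^c$ takes $n^{\omega(a,b,c)+o(1)}$ time, and $\omega(a,b,c)$ is symmetric in its arguments~\cite{Blaser}. The next result, which extends OpenAI's bound $\omega\le\frac94$~\cite{OpenAI}, is used only to evaluate our exponent numerically.

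\begin{theorem}[\cite{Uzn,ABZ}]\label{thm:rect}
For $\frac12\le t\le1$ we have $\omega(1,t,1)\le1+t+\frac1{4t}$.
\end{theorem}

The $(\min,+)$-product is $(A\star B)[i,j]=\min_t\{A[i,t]+B[t,j]\}$. It can be approximated with an error proportional to the absolute values of the two entries being added.

\begin{lemma}\label{lem:round}
Let $A,B$ have integer entries in $[-M,M]$, where $M\ge2$, and let $\eps=1/q$ for a positive integer $q$. With $O(q^2\log M)$ Boolean products of the same dimensions, we can compute an integer matrix $C\ge A\star B$ such that
\[
C[i,j]\le\ell_1+\ell_2+\eps\max\{|\ell_1|,|\ell_2|\}
\]
whenever $A[i,t]\le\ell_1$ and $B[t,j]\le\ell_2$ for some $t$.
\end{lemma}

\begin{proof}
For each $\Delta=1,2,4,\ldots$ up to $2M$, form $A_\Delta$ and $B_\Delta$ as follows. Round every entry of absolute value at most $4q\Delta$ up to a multiple of $\Delta$, and replace all other entries by $\infty$. Each matrix has at most $8q+1$ distinct finite values, so $A_\Delta\star B_\Delta$ is found with one Boolean product per pair of values. Let $C$ be the entrywise minimum of these products over all $\Delta$. No entry was decreased, so $C\ge A\star B$.

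As $\eps\le1$, the claimed upper bound is nondecreasing in $\ell_1$ and in $\ell_2$. We may therefore assume $\ell_1=A[i,t]$ and $\ell_2=B[t,j]$. Let $\mu=\max\{|\ell_1|,|\ell_2|\}$ and take the least $\Delta$ with $\mu\le4q\Delta$. If $\Delta=1$, neither entry changes. Otherwise $\mu>2q\Delta$, and rounding adds less than $2\Delta<\eps\mu$ to their sum.
\end{proof}

\section{Overview}\label{sec:overview}

Fix a shortest path from $u$ to $v$. If it has at most one heavy edge, searches in $H$ find its weight exactly. If it has at least three, there is a walk through pivots of weight at most $\frac53\delta(u,v)$, which leaves room for ordinary multiplicative errors.

The difficulty lies in paths with exactly two heavy edges. Split such a path at a vertex $y$ between them, and let $\rho$ be the least of $r(u),r(y),r(v)$. A detour to the corresponding pivot gives a walk of weight $2\delta(u,v)-\sigma$, where $\sigma=\delta(u,v)-2\rho$. We can thus afford an error of only $\sigma$, which may be tiny or zero.

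However, $r(u)$, $r(y)$, $r(v)$ and the weights of both halves of the path \emph{all lie within $\sigma$ of one another}. So each matrix entry that we need is predicted, up to $O(\sigma)$, by the values of $r$ at its row and column. We subtract this prediction before rounding, and the error becomes $O(\eps\sigma)$. The algorithm never has to know $\sigma$.

In~\cite{SS} the offset is constant throughout each product. For that reason the vertices are bucketed by $r$ at every scale, and each bucket needs a product of its own. Offsets that vary with the vertex let one product serve all pairs.

\section{$2$-APASP in $\tO(n^{2.1465}\log W)$ Time}\label{sec:alg}

Let $L=\lceil\log_2n\rceil$ and $\eps=\frac1{18(L+2)}$. We maintain a symmetric table $d$. To \emph{offer} a value to $(u,v)$ means to store it in $d[u,v]$ and $d[v,u]$ if it is smaller than their current value. Entries never increase, so an upper bound on an entry, once proved, stays valid.

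The algorithm uses three updates. In each guarantee below, the left side refers to the table before the update and the right side to the table after it. Throughout, $s\in S$ and $u,v,x,y\in V$.

\paragraph{\textsc{Sparse}.} For each $u$, run Dijkstra's algorithm from $u$ in $H$ together with the edges $(u,x)$ of weight $d[u,x]$, for all $x$. Offer the distances found. With $\delta_H$ denoting distance in $H$, this guarantees
\begin{equation}\label{eq:sparse}
d[u,x]\le\ell\quad\Longrightarrow\quad d[u,v]\le\ell+\delta_H(x,v).
\end{equation}

\paragraph{\textsc{From-Pivots}.} Apply Lemma~\ref{lem:round} to the $S\times V$ and $V\times V$ matrices
\[
A[s,y]=d[s,y]-2r(y),\qquad B[y,v]=d[y,v]+2r(y)-3r(v),
\]
and offer $C[s,v]+3r(v)$ to each $(s,v)$. The offsets cancel, so
\begin{equation}\label{eq:from}
\begin{gathered}d[s,y]\le\ell_1\\ d[y,v]\le\ell_2\end{gathered}
\quad\Longrightarrow\quad
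d[s,v]\le\ell_1+\ell_2+\eps\max\bigl\{|\ell_1-2r(y)|,\ |\ell_2+2r(y)-3r(v)|\bigr\}.
\end{equation}

\paragraph{\textsc{Through-Pivots}.} Apply Lemma~\ref{lem:round} to the $V\times S$ and $S\times V$ matrices
\[
A[u,s]=d[u,s]-2r(u),\qquad B[s,v]=d[s,v]-2r(v),
\]
and offer $C[u,v]+2r(u)+2r(v)$ to each $(u,v)$. Again the offsets cancel, so
\begin{equation}\label{eq:through}
\begin{gathered}d[u,s]\le\ell_1\\ d[s,v]\le\ell_2\end{gathered}
\quad\Longrightarrow\quad
d[u,v]\le\ell_1+\ell_2+\eps\max\bigl\{|\ell_1-2r(u)|,\ |\ell_2-2r(v)|\bigr\}.
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1.} \textbf{Input:} $G$ and $a\in[0,1]$. \textbf{Output:} a $2$-APASP $d$ of $G$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item\label{s:init} Compute $S$, $r$ and $H$. Set $d[u,u]=0$ for all $u$, set $d[u,v]=w(u,v)$ for $(u,v)\in E$, and set all other entries to $nW$.
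\item\label{s:sparse} Run \textsc{Sparse} twice.
\item\label{s:from} Run \textsc{From-Pivots} twice.
\item\label{s:through} Run \textsc{Through-Pivots} $L$ times.
\item\label{s:last} Run \textsc{Sparse} once and return $d$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Proof of Approximation}

\begin{lemma}\label{lem:lower}
At all times, $\delta(u,v)\le d[u,v]\le nW$ for all $u,v\in V$.
\end{lemma}

\begin{proof}
This holds after Step~\ref{s:init}, and entries never increase. A value offered to $(u,v)$ is at least $d[u,x]+\delta_H(x,v)$ or $d[u,x]+d[x,v]$ for some $x$, because $C\ge A\star B$ and the offsets cancel. By induction and the triangle inequality, it is at least $\delta(u,v)$.
\end{proof}

Despite their offsets, both products remain good multiplicative approximations. Let $\eta=1+3\eps$, so that $\eta^{L+2}\le e^{1/6}<\frac65$.

\begin{observation}\label{obs:mult}
The upper bounds given by \eqref{eq:from} and \eqref{eq:through} are at most $\eta(\ell_1+\ell_2)$.
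\end{observation}

\begin{proof}
Since $s\in S$ and $d\ge\delta$, every value of $r$ that appears in them is at most $\ell_1+\ell_2$. Hence each absolute value is the distance between two numbers in $[0,3(\ell_1+\ell_2)]$.
\end{proof}

\begin{lemma}\label{lem:one}
After Step~\ref{s:sparse}, $d[x,y]\le w(Q)$ for every walk $Q$ from $x$ to $y$ with at most one heavy edge.
\end{lemma}

\begin{proof}
If $Q$ lies in $H$, apply \eqref{eq:sparse} to $d[x,x]=0$. Otherwise $Q$ consists of a walk $Q_1$ in $H$, a heavy edge $(z,z')$, and a walk $Q_2$ in $H$. By \eqref{eq:sparse}, the first run gives $d[z',x]\le w(z,z')+w(Q_1)$, and the second gives $d[x,y]\le w(Q_1)+w(z,z')+w(Q_2)$.
\end{proof}

\begin{lemma}\label{lem:upper}
Algorithm~1 ends with $d[u,v]\le2\delta(u,v)$ for all $u,v\in V$.
\end{lemma}

\begin{proof}
Let $P$ be a simple shortest path from $u$ to $v$ in $G$. Write $D=\delta(u,v)$, and let $h$ be the number of heavy edges on $P$.

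\medskip\noindent\textbf{Case 1: $h\le1$.} Lemma~\ref{lem:one} gives $d[u,v]\le D$.

\medskip\noindent\textbf{Case 2: $h=2$.} Split $P$ at a vertex $y$ into two paths with one heavy edge each, of weights $b=\delta(u,y)$ and $c=\delta(y,v)$. Put
\[
\rho=\min\{r(u),r(y),r(v)\},\qquad\sigma=D-2\rho.
\]
Observation~\ref{obs:heavy} gives $r(u),r(y)\le b$ and $r(y),r(v)\le c$. So $b,c\ge\rho$, and as $b+c=2\rho+\sigma$, also $b,c\le\rho+\sigma$. Therefore
\begin{equation}\label{eq:window}
\rho,\ r(u),\ r(y),\ r(v),\ b,\ c\ \in\ [\rho,\rho+\sigma].
\end{equation}

Suppose that $\rho=r(y)$, and let $s=p(y)$. Pivot edges are light, so Lemma~\ref{lem:one} gives $d[u,s]\le b+\rho$ and $d[s,v]\le\rho+c$. By \eqref{eq:window}, both $|b+\rho-2r(u)|$ and $|\rho+c-2r(v)|$ are at most $2\sigma$. Hence \eqref{eq:through} shows that after Step~\ref{s:through},
\[
d[u,v]\le D+2\rho+2\eps\sigma\le D+2\rho+\sigma=2D.
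\]

Otherwise we may assume, by symmetry, that $\rho=r(u)$. Let $s=p(u)$. Lemma~\ref{lem:one} gives $d[s,y]\le\rho+b$ and $d[y,v]\le c$. By \eqref{eq:window}, both $|\rho+b-2r(y)|$ and $|c+2r(y)-3r(v)|$ are at most $3\sigma$. Hence \eqref{eq:from} gives $d[s,v]\le\rho+D+3\eps\sigma$ after Step~\ref{s:from}. As $\delta_H(s,u)\le\rho$, guarantee \eqref{eq:sparse} shows that after Step~\ref{s:last},
\[
d[v,u]\le D+2\rho+3\eps\sigma\le D+2\rho+\sigma=2D.
\]

\medskip\noindent\textbf{Case 3: $h\ge3$.} Number the heavy edges in their order along $P$, and divide them into three classes by their number modulo $3$. Every class is nonempty, and the lightest has total weight at most $D/3$. At the first endpoint $z$ of each edge $e$ in that class, insert a detour to $p(z)$ and back. It costs $2r(z)\le2w(e)$ by Observation~\ref{obs:heavy}, so the new walk has weight at most $\frac53D$. Cut this walk at the pivot of each detour. We obtain at most $n$ \emph{pieces}. Each has at most three heavy edges and an endpoint in $S$, and consecutive pieces meet in $S$.

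Read a piece $R$ starting from an endpoint in $S$. It is a concatenation of three walks, possibly empty, to each of which Lemma~\ref{lem:one} applies. The first run of \textsc{From-Pivots} joins the first two of them, and the second run appends the third. By Observation~\ref{obs:mult}, after Step~\ref{s:from} the entry for the endpoints of $R$ is at most $\eta^2w(R)$.

We claim that after $j$ runs of \textsc{Through-Pivots}, the entry for the endpoints of any concatenation of at most $2^j$ consecutive pieces is at most $\eta^{j+2}$ times its weight. We have just shown this for single pieces. A longer concatenation splits, at a vertex of $S$, into two parts of at most $2^{j-1}$ pieces each, and the claim follows by induction from \eqref{eq:through} and Observation~\ref{obs:mult}. Taking $j=L$ gives
\[
d[u,v]\le\eta^{L+2}\cdot\tfrac53D\le2D.\qedhere
\]
\end{proof}

\subsection{Running Time}

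\begin{lemma}\label{lem:time}
Algorithm~1 takes $\tO\bigl(n^{2+a}+n^{\omega(1,1-a,1)+o(1)}\log W\bigr)$ time.
\end{lemma}

\begin{proof}
Step~\ref{s:init} takes $\tO(n^2)$ time. Each run of \textsc{Sparse} performs $n$ searches on $O(n^{1+a})$ edges, in $\tO(n^{2+a})$ time. The other steps invoke Lemma~\ref{lem:round} $L+2$ times, with $q=O(\log n)$ and, by Lemma~\ref{lem:lower}, with $M=3nW$. This amounts to $\tO(\log W)$ Boolean products, each with two dimensions equal to $n$ and the third equal to $|S|=\tO(n^{1-a})$. Each takes $n^{\omega(1,1-a,1)+o(1)}$ time, which also covers the $O(n^2)$ cost of forming its input and reading its output.
\end{proof}

Lemmas~\ref{lem:lower}, \ref{lem:upper} and~\ref{lem:time} prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Cutting an $n\times n$ matrix into $n^a$ blocks of columns shows that
\[
\omega(1,1-a,1)=\omega(1-a,1,1)\le a+\omega(1-a,1,1-a),
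\]
which gives \eqref{eq:SS}. Cutting both factors into squares of side $n^{1-a}$ shows that $\omega(1,1-a,1)\le2a+(1-a)\omega$. For $a=\frac{\omega-2}{\omega-1}$, this bound and $2+a$ both equal $\omega-\frac{(\omega-2)^2}{\omega-1}$. Finally, for $a=\frac{2-\sqrt2}{4}$, Theorem~\ref{thm:rect} gives
\[
\omega(1,1-a,1)\le2-a+\frac1{4(1-a)}=2+a<2.14644661.\qedhere
\]
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

With offsets chosen vertex by vertex, stretch exactly $2$ costs no more than the known bound for stretch $2+\eps$, up to subpolynomial factors. This recovers the theorem of Saggi and Sapir and answers Question~\ref{q} affirmatively. Their problem of reaching $\tO(n^2)$ time at stretch $2$ remains open.

The factor $\log W$ enters our bound only through the scales of Lemma~\ref{lem:round}. At exponent $\omega$, Bringmann, K\"unnemann and W\k{e}grzycki~\cite{BKW} removed such a factor for undirected graphs.

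\begin{question}
Can a $2$-APASP for arbitrary nonnegative real weights be computed in time $\tO(n^{2+a}+n^{\omega(1,1-a,1)+o(1)})$?
\end{question}

\end{document}
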